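\documentclass[preprint,3p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathrm d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\begin{frontmatter}

\title{Exact Maxwell Coexistence and Reentrant Turning\\
in Charged Rotating Accelerating AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reentrant transition of accelerating anti-de Sitter black holes has been
solved exactly only at its turning point, and only without rotation. We
determine the whole canonical phase diagram for arbitrary charge, angular
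momentum, and two string tensions. Slow acceleration is shown to be equivalent
to a lower bound on the mass, and the first-order line is obtained in closed
form. Its temperature is never below \(\mu/(\pi M_*)\), where \(\mu\) is the
tension difference and \(M_*\) is the extremal Kerr--Newman mass in flat space.
Equality holds precisely at a reentrant turn, which is unique and exists for
all tension differences below an explicit algebraic threshold. For an uncharged
rotating black hole on one string the range is \(0<\mu<(\sqrt2-1)/2\), and the
reentrant window closes as \(\mu^6\) in pressure and \(\mu^7\) in temperature.
We also prove the fine splitting of the transition pressures for every nonzero
angular momentum and compute its size at small tension.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Charged and rotating AdS black holes have a first-order transition between
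small and large phases \cite{Chamblin,Caldarelli,KubiznakMann}. A cosmic string
that accelerates the black hole changes this transition at low pressure.
Abbasvandi et al.\ found that for a charged black hole the swallowtail snaps at
a pressure \(P_t\), and that the coexistence line can turn back and produce a
pressure-driven reentrant transition \cite{Snapping}. For an uncharged rotating
black hole, \(P_t\) splits into four nearby pressures, and a turning line was
seen numerically in a narrow range of tensions near \(0.19\) \cite{Split}. The
case with both charge and rotation was left open there.

Li \cite{Li} recently solved the turning problem for the nonrotating black hole
on a single string. Using resultants and Gr\"obner bases, he showed that a turn
exists for tensions \(0<\mu<0.202602\ldots\) and lies at \(T=\mu/(\pi Q)\). He
also found the low-pressure endpoint exactly, and treated the rest of the line
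by a small-tension expansion and by numerical continuation. The behavior of
rotating solutions was posed as an open problem.

Here we solve the entire line, and the phase diagram around it, for the general
family. The ensemble fixes \(P\), \((Q,J)\neq(0,0)\), and the polar tensions
\(0\le\mu_+<\mu_-<1/4\). The results depend on the combinations
\begin{equation}
 \begin{gathered}
 \mu=\mu_--\mu_+,\qquad
 \Delta=1-2(\mu_++\mu_-),\qquad
 c=\frac{2\mu}{\Delta}\in(0,1),\\
 M_*^2=\frac{Q^2+\sqrt{Q^4+4J^2}}2,\qquad
 \lambda=\frac{J^2}{M_*^4}\in[0,1],\qquad
 T_*=\frac{\mu}{\pi M_*},\qquad
 P_n=\frac{3\mu^2}{8\pi M_*^2}.
 \end{gathered}
 \label{eq:controls}
\end{equation}
Thus \(\lambda=0\) is the nonrotating case and \(\lambda=1\) the uncharged one.

Our main result is that the coexistence temperature \(T_M(P)\) satisfies
\begin{equation}
 T_M(P)\ge T_*
 \label{eq:intro-bound}
\end{equation}
along the whole line, because \(T_M^2-T_*^2\) is the square of a strictly
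increasing function of \(P\). The line therefore turns at most once. We show
that it turns if and only if \(c<c_+(\lambda)\), where \(c_+\) is the unique
solution of
\begin{equation}
 (3c_+^2-1)^2=(1+\lambda)(1-c_+^2)^3,\qquad 1/\sqrt3<c_+<1 .
 \label{eq:threshold}
\end{equation}
The turn is located at
\begin{equation}
 T_{\rm turn}=T_*,\qquad P_{\rm turn}=\Pi P_n,\qquad
 4(\Pi-1)=c^2\Pi^2(1-\lambda\Pi),\qquad 1\le\Pi<2 .
 \label{eq:turn}
\end{equation}
The turning locus of Ref.~\cite{Li} is the case \(\lambda=\mu_+=0\). For
\(\lambda=1\) and one string, the turn exists throughout
\(0<\mu<(\sqrt2-1)/2\), a much wider range than the one seen in
Ref.~\cite{Split}.

With rotation, stable small black holes can violate the slow-acceleration
condition, so global phase selection needs control of that condition. We show
that it is a lower bound on \(M^2\), given by the maximum of the mass formula
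over negative entropies. This leads to a proof that, for every \(J\neq0\),
\begin{equation}
 P_t<P_f<P_0<\min(P_n,P_c).
 \label{eq:ordering}
\end{equation}
The physical first-order line runs from \(P_f\) to the critical pressure
\(P_c\), a zeroth-order line runs from \(P_f\) to \(P_0\), and a
low-temperature region without black holes opens below \(P_n\). For \(Q=0\) and
one string, the value of \(P_n\) was derived in Ref.~\cite{Split}, where
\(P_f\) and \(P_0\) were located numerically.

Several ingredients come from earlier work. The thermodynamic variables and the
first law are those of Anabal\'on et al.\ \cite{Anabalon}. The mass formula,
and a parametrization of \(P_t\) for general \((Q,J)\), are due to Gregory and
Scoins \cite{GregoryScoins}. Without acceleration, exact coexistence lines are
known for \(J=0\) \cite{Spallucci}, for Kerr--AdS at leading order in \(J\)
\cite{CuiFan}, and for the full Kerr--Newman--AdS family through the recent
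work of Lee, Lee, and Thakur \cite{LeeLeeThakur}. The last of these contains the
nonaccelerating versions of two devices used below: the derivative identity
\eqref{eq:Nprime} and the common-tangent factorization \eqref{eq:factor}. The
mass criterion for slow acceleration, the square identity behind
Eq.~\eqref{eq:intro-bound}, and the monotonicity arguments that fix the phase
diagram are, to our knowledge, new.

Section~\ref{sec:exact} describes the physical states, the coexistence line,
and its turn. Section~\ref{sec:selection} derives the global phase diagram and
its small-tension limit. The appendices contain the reconstruction of the
metric and the estimates at the slow-acceleration boundary. All steps are
elementary and use no computer algebra.

\section{Exact Maxwell coexistence of the rotating accelerating AdS black hole}
\label{sec:exact}

\subsection{Two-string reduction and physical domain}

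We use the metric of Ref.~\cite{Anabalon}, with \(m,A,K>0\):
\begin{equation}
 \dd s^2=\frac1{\Omega^2}\left\{
 -\frac f\Sigma\left[\frac{\dd t}\alpha-a\sin^2\theta\frac{\dd\phi}K\right]^2
 +\frac\Sigma f\dd r^2+\frac{\Sigma r^2}h\dd\theta^2
 +\frac{h\sin^2\theta}{\Sigma r^2}
 \left[\frac{a\,\dd t}\alpha-(r^2+a^2)\frac{\dd\phi}K\right]^2\right\}.
\end{equation}
Here \(\Omega=1+Ar\cos\theta\), \(\Sigma=1+a^2\cos^2\theta/r^2\), and
\begin{equation}
 \begin{gathered}
 f=(1-A^2r^2)\left(1-\frac{2m}r+\frac{a^2+e^2}{r^2}\right)
   +\frac{r^2+a^2}{\ell^2},\qquad
 h=1+2mA\cos\theta+(\Xi-1)\cos^2\theta,\\
 \Xi=1-\frac{a^2}{\ell^2}+A^2(a^2+e^2),\qquad
 \alpha^2=\frac{(\Xi+a^2/\ell^2)(1-A^2\ell^2\Xi)}{(1+a^2A^2)^2}.
 \end{gathered}
\end{equation}
The pressure is \(P=3/(8\pi\ell^2)\), and
\begin{equation}
 \begin{gathered}
 M=\frac{m\,\alpha\,(1+a^2A^2)}{K\Xi},\qquad
 S=\frac{\pi(r_+^2+a^2)}{K(1-A^2r_+^2)},\qquad
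 Q=\frac eK,\qquad J=\frac{ma}{K^2},\\
 \mu_\pm=\frac14\left(1-\frac{\Xi\pm2mA}K\right).
 \end{gathered}
 \label{eq:charges}
\end{equation}
The first law of Ref.~\cite{Anabalon} gives \(\dd M=T\dd S+V\dd P\) at fixed
\((Q,J,\mu_\pm)\), with \(T\) the Hawking temperature and \(V\) the
thermodynamic volume. The canonical potential is \(G=M-TS\).

Following Refs.~\cite{Anabalon,Snapping,Split}, we call a solution
\emph{admissible} if
\begin{enumerate}
\item[(i)] \(h>0\) on \([0,\pi]\) and \(\alpha^2>0\);
\item[(ii)] \(r_+\) is the largest zero of \(f\) in \((0,1/A)\), and is simple;
\item[(iii)] the acceleration is slow: \(f\) has no real zero with
\(|Ar|\ge1\), so that no horizon meets the conformal boundary.
\end{enumerate}

Introduce the reduced variables
\begin{equation}
 x=\frac S{\pi\Delta\ell^2},\qquad
 \fm=\frac{2M}{\Delta\ell},\qquad
 \tau=2\pi\ell T,\qquad
 \fg=\frac{2G}{\Delta\ell}=\fm-\tau x,\qquad
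 p=\frac{2M_*^2}{\Delta^2\ell^2}=\frac{c^2}2\frac P{P_n}.
\end{equation}
The first law reads \(\tau=\partial_x\fm\). Since \(Q^2=(1-\lambda)M_*^2\), the
reduced charges \(q=Q^2/(\Delta\ell)^2\) and \(j=2J/(\Delta\ell)^2\) are
proportional to \(p\). We record them together with three abbreviations:
\begin{equation}
 q=\frac{1-\lambda}2p,\qquad j^2=\lambda p^2,\qquad
 b=\sqrt{q^2+j^2}=\frac{1+\lambda}2p,\qquad
 \varepsilon=2p-c^2,\qquad \kappa=1+2q-c^2>0 .
\end{equation}
Note that \(\varepsilon\) has the sign of \(P-P_n\) and that
\(\kappa=1-2b+\varepsilon\). The mass formula of Ref.~\cite{GregoryScoins} is
\(\fm^2=F(x)\), where
\begin{align}
 F(X)&=\frac{(X^2+X+q)^2+(1+X)(j^2-c^2X)}X
 \label{eq:F1}\\
 &=X^3+2X^2+\kappa X+(\kappa-1+j^2)+\frac{b^2}X
 \label{eq:F2}\\
 &=j^2+\varepsilon(1+X)+\frac{(X^2+X-b)^2}X .
 \label{eq:F3}
\end{align}
On \(X>0\), \(F\) is strictly convex and has a unique minimum point \(x_e\). On
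\(X<0\) it tends to \(-\infty\) at both ends, so we may define
\begin{equation}
 F_s=\max_{X<0}F(X).
\end{equation}
We call \(x\) a \emph{state} if \(x>x_e\) and \(F(x)>0\). States have positive
mass and temperature, but they need not be slowly accelerating.

\begin{proposition}[Slow acceleration as a mass bound]
\label{prop:domain}
Fix \((P,Q,J,\mu_\pm)\). The entropy \(x\) maps the solutions obeying (i) and
(ii) bijectively onto the states. A state is admissible if and only if
\begin{equation}
 H(x,p):=F(x)-F_s>0 .
 \label{eq:margin}
\end{equation}
At fixed \(c\) and \(\lambda\), the margin \(H\) is strictly increasing in
\(p\) for \(x>0\), and in \(x\) for \(x>x_e\). If \(P\ge P_n\), every \(x>x_e\)
is an admissible state. If \(P<P_n\), then \(F_s>j^2\), and the admissible
states are \(x>x_s\), where \(x_s>x_e\) solves \(F(x_s)=F_s\).
\end{proposition}

\begin{proof}
The bijection and the criterion \eqref{eq:margin} are proved in
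\ref{app:metric}. The constant term of Eq.~\eqref{eq:F2} cancels in \(H\). The
rest of \(F\) increases strictly with \(p\) for \(X>0\) and decreases strictly
for \(X<0\), which gives the monotonicity in \(p\). The monotonicity in \(x\)
follows from convexity.

By Eq.~\eqref{eq:F1}, \(F<0\) on \((-1,0)\). If \(\varepsilon\ge0\),
Eq.~\eqref{eq:F3} gives \(F\le j^2\) for \(X\le-1\) and \(F\ge j^2\) for
\(X>0\). Hence \(F(x)>j^2\ge\max(0,F_s)\) for every \(x>x_e\). If
\(\varepsilon<0\), evaluate Eq.~\eqref{eq:F3} at the roots \(X_-<-1\) and
\(X_+>0\) of \(X^2+X=b\). This gives \(F_s\ge F(X_-)>j^2>F(X_+)\ge F(x_e)\).
\end{proof}

For \(P\ge P_n\) we put \(x_s=x_e\). Until Section~\ref{subsec:small}, \(c\)
and \(\lambda\) are held fixed.

\subsection{Stationary branches}

By Eq.~\eqref{eq:F1}, \(F(x_e)=\min_{X>0}F\) increases strictly with \(p\). It
is negative for small \(p\), because \(F\to(1+X)(X^2+X-c^2)\) as \(p\to0\). It
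equals \(j^2\) at \(P=P_n\). Thus it vanishes at exactly one value \(p_t\). This
is the snapping pressure of Refs.~\cite{Snapping,GregoryScoins}, and
\(P_t\le P_n\) with equality if and only if \(J=0\).

On the set of states, \(\partial_x\tau=N/(4F^{3/2})\), where
\begin{equation}
 N=2FF''-F'^2,\qquad
 N'=2FF'''=12F\left(1-\frac{b^2}{x^4}\right).
 \label{eq:Nprime}
\end{equation}

\begin{lemma}[Shape of the isobars]
\label{lem:isobars}
If \(p\le p_t\), then \(\tau\) decreases to a minimum at some \(x_+>\sqrt b\)
and increases afterwards. If \(p>p_t\), then \(\tau(x_e)=0\) and there are two
cases. For \(N(\sqrt b)\ge0\), \(\tau\) is strictly increasing. For
\(N(\sqrt b)<0\), its only stationary points are a nondegenerate maximum at
\(x_-<\sqrt b\) and a nondegenerate minimum at \(x_+>\sqrt b\). In all cases
\(\tau\to\infty\) as \(x\to\infty\). At \(p=p_t\) one has \(N(\sqrt b)<0\).
\end{lemma}

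\begin{proof}
Since \(F'(\sqrt b)=2b+4\sqrt b+\kappa>0\), we have \(x_e<\sqrt b\). On the
states, \(N\) decreases for \(x<\sqrt b\) and increases for \(x>\sqrt b\). At
large \(x\), \(N\sim3x^4\) and \(\tau\sim\frac32\sqrt x\). For \(p>p_t\) the
states begin at \(x_e\), where \(N=2FF''>0\). For \(p\le p_t\) they begin at a
zero of \(F\), where \(N=-F'^2\le0\); at \(p=p_t\) this zero is \(x_e\). These
facts determine the sign of \(N\) in each case.
\end{proof}

The increasing branch \(x<x_-\), when present, is the small branch \(S\). The
branch \(x>x_+\) is the large branch \(L\). The following lemma, proved in
\ref{app:boundary}, shows that the slow-acceleration boundary never reaches
\(L\) or a critical point.

\begin{lemma}[Admissibility of the large branch]
\label{lem:large}
Every state with \(x\ge\sqrt b\) and \(N(x)\ge0\) is admissible.
\end{lemma}

\subsection{The exact coexistence line}

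A \emph{Maxwell pair} consists of two states \(x_S<x_L\) with the same \(p\),
\(\tau\), and \(\fg\). For \(s>1\) define
\begin{equation}
 D=c^2+2\lambda p=4b-\varepsilon,\qquad
 \rho=1-\frac s2+\frac D{2s},\qquad
 \delta=\sqrt{(s-1)^2-4b},\qquad
 E(s,p)=\rho^2-\varepsilon-\frac{2j^2}s .
 \label{eq:E}
\end{equation}

\begin{theorem}[Complete coexistence line]
\label{thm:line}
There is a finite \(p_c>p_t\) such that a Maxwell pair exists if and only if
\(p_t<p<p_c\). The pair is unique. It is given by the unique \(s>1\) with
\begin{equation}
 E(s,p)=0,\qquad 0<\delta<1-\rho,
 \label{eq:line}
\end{equation}
through
\begin{equation}
 T_M^2=\frac{4Ps}{3\pi}=T_*^2\,\frac{sp}{c^2},\qquad
 x_{S,L}=\frac{s-1\mp\delta}2,\qquad
 \fm_{S,L}=\sqrt{\frac s2}\,(1-\rho\mp\delta).
 \label{eq:pair}
\end{equation}
At the coexistence temperature, \(x_S\) and \(x_L\) are nondegenerate minima of
\(\fm(x)-\tau x\), and every other state has a larger value. Along the line,
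\(s\) is analytic in \(p\) with \(\dd s/\dd p<0\), \(\delta\) is strictly
decreasing, and \(x_S\) is strictly increasing. As \(p\uparrow p_c\) the two
states merge at \(x=\sqrt b\). As \(p\downarrow p_t\),
\(\dd s/\dd p\to-\infty\) and \(\fm_S\to0\).
\end{theorem}

\begin{proof}
\emph{Algebraic form.} For a Maxwell pair, the line \(\tau X+\fg\) is tangent
to \(\fm(X)\) at both states. Since \(XF(X)\) is a monic quartic,
\begin{equation}
 F(X)=(\tau X+\fg)^2+\frac{(X-x_S)^2(X-x_L)^2}X .
 \label{eq:factor}
\end{equation}
It follows that \(F>0\) on \(X>0\), so \(p>p_t\). It also follows that
\(\fm(X)\ge\tau X+\fg\), with equality only at the pair, where
\(\partial_x^2\fm=(x_L-x_S)^2/(x\fm)>0\).

Put \(s=1+x_S+x_L\) and compare Eq.~\eqref{eq:factor} with Eq.~\eqref{eq:F2},
using \(\kappa=1+2b-D\). The coefficients agree if and only if
\begin{equation}
 x_Sx_L=b,\qquad \tau^2=2s,\qquad
 2\tau\fg=2s-s^2-D,\qquad \fg^2=j^2-D+2sb .
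 \label{eq:match}
\end{equation}
The third relation says \(\tau\fg=s\rho-D=s(2-s-\rho)\). Hence
\[
 \fg=\frac\tau2(2-s-\rho),\qquad
 \fg^2=\frac{(s\rho-D)^2}{2s}=\frac{s\rho^2}2+\frac{sD}2-D,
\]
and the fourth relation becomes \(E=0\). This proves Eq.~\eqref{eq:pair}, and
\(\fm_S>0\) is the inequality \(\delta<1-\rho\). Conversely, suppose that
\(s>1\) obeys Eq.~\eqref{eq:line}. The same formulas then define positive
\(x_{S,L}\) for which Eq.~\eqref{eq:factor} holds and \(\tau x_{S,L}+\fg>0\).
At these points \(F>0\) and \(F'>0\), so they form a Maxwell pair.

\emph{Existence and uniqueness.} By Lemma~\ref{lem:isobars}, two minima require
\(p\) to lie in the open set \(U=\{p>p_t:N(\sqrt b)<0\}\), which contains all
\(p\) slightly above \(p_t\). For \(p\in U\), compare the small and large
branches at a common temperature \(\bar\tau\). The difference
\(\fg_L-\fg_S=\int[\tau(x)-\bar\tau]\dd x\), integrated between the two
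branches, is strictly decreasing in \(\bar\tau\). It is positive at
\(\bar\tau=\tau(x_+)\) and negative at \(\bar\tau=\tau(x_-)\). There is thus
exactly one pair for each \(p\in U\).

\emph{Monotonicity.} The definition of \(\rho\) and the equation \(E=0\) give
\(4b=\varepsilon+D=\rho^2-2j^2/s+2s\rho+s^2-2s\). Therefore
\begin{equation}
 \fm_S\fm_L=\frac s2\left[(1-\rho)^2-\delta^2\right]=s\rho(\rho+s-1)-j^2,
 \qquad 2s(\rho+s-1)=s^2+D>0 .
 \label{eq:product}
\end{equation}
In particular \(0<\rho<1\). Since \(\partial_s\rho=-(\rho+s-1)/s\) and
\(\partial_p\rho=\lambda/s\), we find on the line
\begin{equation}
 \partial_sE=-\frac{2\fm_S\fm_L}{s^2},\qquad
 \partial_pE=-\frac2s(s-\lambda\rho+2\lambda p),\qquad
 \frac{\dd s}{\dd p}=-\frac{s(s-\lambda\rho+2\lambda p)}{\fm_S\fm_L}<0 .
 \label{eq:slope}
\end{equation}
Analyticity follows from the implicit-function theorem. As \(b\) increases with
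\(p\), both \(\delta\) and \(x_L\) decrease, and \(x_S=b/x_L\) increases.

\emph{Endpoints.} The inequalities \(\varepsilon\le\rho^2<1\) and \(s^2<2s+D\)
bound \(p\) and \(s\). At an endpoint of a component of \(U\), the monotone
functions \(s\) and \(\delta\) therefore have limits, and Eq.~\eqref{eq:factor}
persists. At an endpoint other than \(p_t\), \(F\) is positive on \(X>0\). A
positive limit of \(\delta\) would then give a Maxwell pair outside \(U\). So
\(\delta\to0\) there, which is possible only at a right endpoint. Hence
\(U=(p_t,p_c)\). At \(p_t\), Eq.~\eqref{eq:factor} forces the zero \(x_e\) of
\(F\) to be one of the contact points. Thus \(\fm_S\to0\). The numerator of
\(\dd s/\dd p\) in Eq.~\eqref{eq:slope} exceeds \(s(s-1)\), so the slope
diverges.
\end{proof}

The line can be written with one square root. Put \(W=s-(s^2-c^2)/2<1\). Then
\(E=0\) reads \(\lambda(2s-\lambda)p^2+2(s^2-\lambda W)p=W^2+c^2s^2\), whose
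positive root is
\begin{equation}
 p(s)=\frac{W^2+c^2s^2}
 {s^2-\lambda W+\sqrt{(s^2-\lambda W)^2+\lambda(2s-\lambda)(W^2+c^2s^2)}} .
 \label{eq:param}
\end{equation}
Equations~\eqref{eq:pair} and \eqref{eq:param} parametrize the coexistence
data. The latent heat is \(\mathcal L=M_L-M_S=M_*\delta\sqrt{s/p}\), and it
decreases strictly with pressure. For \(J=0\) one can solve for \(s\) instead:
\begin{equation}
 T_M^2=\frac{4P}{3\pi}\left[1-\rho+\sqrt{(1-\rho)^2+c^2}\right],\qquad
 \rho=c\sqrt{\frac P{P_t}-1}.
 \label{eq:static}
\end{equation}
This is the exact curve behind the small-tension expansion of Ref.~\cite{Li}.
In this case \(x^2+x+q=sx\) on both phases, so Eq.~\eqref{eq:Ar} gives
\(Ar_+=c/s\) for both. The equality of horizon coordinates found in
Ref.~\cite{Li} at the turn thus holds along the entire nonrotating line.

\subsection{The exact turning locus}

A \emph{turn} is a point of the coexistence line at which \(\dd T_M/\dd P=0\).
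By the Clapeyron relation, it is a point where the two phases have equal
thermodynamic volumes.

\begin{theorem}[Temperature bound and classification of turns]
\label{thm:turn}
For all \(0<c<1\) and \(0\le\lambda\le1\), one has \(T_M\ge T_*\) on
\((P_t,P_c)\), with equality exactly at a turn.
\begin{enumerate}
\item[(a)] If \(c<c_+(\lambda)\), there is exactly one turn, given by
Eq.~\eqref{eq:turn}. The slope of \(T_M\) is negative below \(P_{\rm turn}\)
and positive above it, and the minimum is nondegenerate. Both phases at the
turn are admissible and globally selected, with latent heat
\begin{equation}
 \mathcal L_{\rm turn}=\frac{2M_*}{c\,\Pi}\sqrt{1-c^2(1+\Pi)}>0 .
 \label{eq:latent}
\end{equation}
\item[(b)] If \(c\ge c_+(\lambda)\), the slope of \(T_M\) is negative on the
whole line.
\end{enumerate}
\end{theorem}

\begin{proof}
Set
\begin{equation}
 Y=s+\lambda p,\qquad
 \zeta=s\rho-c^2=Y-\frac{s^2+c^2}2,\qquad
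 \eta=\frac\zeta{\sqrt{2Y}} .
 \label{eq:zeta}
\end{equation}
The definitions give \(2Y=s^2+2s\rho-c^2\) and \(E=\rho^2+c^2-2pY/s\). Hence,
identically in \(s\) and \(p\),
\begin{equation}
 s^2E+2Y(sp-c^2)=s^2(\rho^2+c^2)-c^2(s^2+2s\rho-c^2)=\zeta^2 .
 \label{eq:square}
\end{equation}
On the coexistence line this becomes
\begin{equation}
 \boxed{\;T_M^2=T_*^2\left(1+\frac{\eta^2}{c^2}\right).\;}
 \label{eq:bound}
\end{equation}
Differentiating \(\eta\) along the line gives
\[
 \sqrt{2Y}\,\frac{\dd\eta}{\dd p}
 =\lambda\left(1-\frac\zeta{2Y}\right)
 -\frac{\dd s}{\dd p}\left(s-1+\frac\zeta{2Y}\right).
\]
The first bracket is positive because \(\zeta<Y\). The second, multiplied by
\(4Y\), equals
\[
 2Y(2s-1)-s^2-c^2\ge3s^2-2s-c^2>0 .
\]
Thus \(\dd\eta/\dd p>0\). By Eq.~\eqref{eq:bound}, the slope of \(T_M\) has the
sign of \(\eta\). There is at most one turn, it is a nondegenerate minimum, and
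it occurs exactly where \(T_M=T_*\). Near \(p_t\) the slope is negative,
because \(\dd s/\dd p\to-\infty\).

It remains to decide when \(\eta\) has a zero. By Eq.~\eqref{eq:square}, the
conditions \(E=\zeta=0\) are equivalent to
\begin{equation}
 p=\frac{c^2}s,\qquad
 \varphi(s):=(s-1)^2-1+c^2-\frac{2\lambda c^2}s=0 .
 \label{eq:phi}
\end{equation}
The function \(\varphi\) is strictly increasing for \(s\ge1\), and
\(\varphi(1)<0\le\varphi(2)=(1-\lambda)c^2\). It has a unique root
\(s_*\in(1,2]\), and \(\Pi=2/s_*\) turns Eq.~\eqref{eq:phi} into
Eq.~\eqref{eq:turn}. At this point
\[
 \rho=p<1,\qquad \delta^2=1-c^2-2p,\qquad (1-\rho)^2-\delta^2=p^2+c^2>0 .
\]
By Theorem~\ref{thm:line}, the point lies on the line if and only if
\(\delta^2>0\), that is, \(s_*>s_0:=2c^2/(1-c^2)\). For \(c^2\le1/3\) this is
automatic, since \(s_0\le1\). For \(c^2>1/3\) it is equivalent to
\[
 \varphi(s_0)=\frac{(3c^2-1)^2}{(1-c^2)^2}-(1+\lambda)(1-c^2)<0 .
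\]
This expression increases strictly from a negative value to \(+\infty\) on
\(1/3<c^2<1\), so the condition is \(c<c_+\).

Since \(\Pi\ge1\), both phases are admissible by
Proposition~\ref{prop:domain}. They are globally selected by
Theorem~\ref{thm:line}. Equation~\eqref{eq:latent} is
\(M_*\delta\sqrt{s/p}\) at \(s=2/\Pi\), \(p=c^2\Pi/2\).
\end{proof}

For a single string, \(\mu=c/[2(1+c)]\). At \(\lambda=0\), the substitution
\(c=2\chi/(1+\chi^2)\) gives \(\mu=\chi/(1+\chi)^2\), \(\Pi=1+\chi^2\), and
\(c_+^2=2\sqrt3-3\), in agreement with Ref.~\cite{Li}. At \(\lambda=1\) one has
\(\Pi=1\) and \(c_+^2=1/2\).

\begin{corollary}[Uncharged rotating black hole]
\label{cor:kerr}
For \(Q=0\) and \(\mu_+=0\), a turn exists if and only if
\(0<\mu<(\sqrt2-1)/2\). It lies at
\begin{equation}
 P_{\rm turn}=P_n=\frac{3\mu^2}{8\pi|J|},\qquad
 T_{\rm turn}=\frac\mu{\pi\sqrt{|J|}} .
\end{equation}
\end{corollary}

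\section{Phase selection at the slow-acceleration boundary}
\label{sec:selection}

\subsection{Fine splitting and the global phase diagram}

At a given reservoir temperature \(\tau\), a \emph{phase} is an admissible
state that locally minimizes \(\fm(x)-\tau x\). The phase with the least value
is \emph{selected}. For \(P<P_c\) let \(T_+(P)\) be the temperature at \(x_+\),
where the large branch begins. For \(P>P_t\) let \(T_s(P)\) be the temperature
at \(x_s\). By Proposition~\ref{prop:domain}, \(T_s>0\) exactly when \(P<P_n\).

For \(P_t<P<P_c\), let \(x_0\) be the state on the small branch with
temperature \(T_+\). Then \(x_e<x_0<x_S\). We need two monotonicity properties,
proved in \ref{app:boundary}.

\begin{lemma}[Motion of the small branch]
\label{lem:motion}
Let \(P_t<P<\min(P_n,P_c)\). Then \(\dd x_0/\dd p>0\). If in addition
\(x_0\le x_s\le x_S\), then \(\dd T_s/\dd P<0\).
\end{lemma}

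\begin{theorem}[Global phase diagram]
\label{thm:diagram}
Let \(J\neq0\). Each of the equations \(x_s=x_S\) and \(x_s=x_0\) holds at
exactly one pressure in \((P_t,P_c)\), denoted by \(P_f\) and \(P_0\)
respectively. These pressures obey Eq.~\eqref{eq:ordering}, and the selected
phases are as follows.
\begin{center}
\upshape
\begin{tabular}{ll}
\toprule
Pressure & Selected phase\\
\midrule
\(0<P\le P_f\) & \(L\) for \(T>T_+\)\\
\(P_f<P<P_0\) & \(L\) for \(T_+<T\le T_s\);\quad \(S\) for \(T_s<T<T_M\);\quad
 \(L\) for \(T>T_M\)\\
\(P_0\le P<P_c\) & \(S\) for \(T_s<T<T_M\);\quad \(L\) for \(T>T_M\)\\
\(P\ge P_c\) & a single phase for \(T>T_s\)\\
\bottomrule
\end{tabular}
\end{center}
There is no phase at lower temperatures. The transition at \(T_M\) is of first
order. In the second row \(G\) jumps at \(T_s\), and this zeroth-order line has
negative slope. For \(J=0\) the table holds with \(P_t=P_f=P_0=P_n\), and this
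pressure belongs to the first row only.
\end{theorem}

\begin{proof}
Let \(J\neq0\) and \(\bar p=\min(p_c,c^2/2)\), so that \(\bar p>p_t\). By
Proposition~\ref{prop:domain}, Theorem~\ref{thm:line}, and
Lemma~\ref{lem:motion}, the functions
\[
 H(x_0(p),p)<H(x_S(p),p)
\]
are continuous and strictly increasing on \((p_t,\bar p)\). As
\(p\downarrow p_t\), the larger one tends to \(-F_s<0\), since \(\fm_S\to0\)
and \(P_t<P_n\).

Both functions are positive near \(\bar p\). If \(P_n<P_c\), this holds because
all states are admissible for \(P\ge P_n\). If \(P_c\le P_n\), then \(x_S\),
\(x_+\), and \(x_L\) tend to \(\sqrt b\) as \(p\uparrow p_c\). So does \(x_0\),
because \(\tau(x_0)=\tau(x_+)\) and \(\tau\) is strictly increasing on the
critical isobar. The limiting state is admissible by Lemma~\ref{lem:large}.
Each function therefore has exactly one zero, and the larger function vanishes
first. This proves Eq.~\eqref{eq:ordering}.

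For \(P<P_c\), Lemma~\ref{lem:isobars} places every phase on \(S\) or \(L\). By
Lemma~\ref{lem:large}, \(L\) is a phase exactly when \(T>T_+\). For
\(P\le P_t\) there is no small branch. For \(P>P_t\), wherever both branches
exist, \(G_S<G_L\) below \(T_M\) and \(G_S>G_L\) above it. If \(P\le P_f\),
then \(x_s\ge x_S\), so every admissible small state is hotter than \(T_M\) and
is not selected. If \(P_f<P<P_0\), then \(x_0<x_s<x_S\), so \(T_+<T_s<T_M\),
and \(G_L-G_S>0\) at \(T_s\). If \(P\ge P_0\), then \(T_s\le T_+\). This gives
the first three rows. The last row follows from Lemma~\ref{lem:isobars}, and
the slope of the zeroth-order line from Lemma~\ref{lem:motion}. For \(J=0\),
all states are admissible when \(P>P_t=P_n\), and the same comparison applies.
\end{proof}

The physical first-order line is thus the part \(P_f<P<P_c\) of the line in
Theorem~\ref{thm:line}. Let \(T_f\) and \(T_c\) be the limits of \(T_M\) at its
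ends. A turn is always interior to this part: \(P_f<P_n\le P_{\rm turn}\) for
\(J\neq0\), and \(P_f=P_n<P_{\rm turn}\) for \(J=0\).
Theorems~\ref{thm:turn} and \ref{thm:diagram} now give the full extent of the
reentrant window.

\begin{corollary}[Reentrant sequences]
If \(c<c_+\) and \(T_*<T<\min(T_f,T_c)\), the isotherm crosses the physical
first-order line exactly twice, in the order \(S\to L\to S\) as \(P\)
increases. In all other cases it meets that line at most once. For every
\(J\neq0\) and \(0<c<1\), the isobars with \(P_f<P<P_0\) show the sequence
\(L\to S\to L\) as \(T\) increases.
\end{corollary}

\subsection{Small-tension boundary layers}
\label{subsec:small}

We now let \(c\to0\) at fixed \(\lambda\); the error terms may depend on
\(\lambda\). Define
\begin{equation}
 \widehat P=\frac4{c^2}\,\frac{P-P_n}{P_n}=\frac{4\varepsilon}{c^4},\qquad
 \widehat T=\frac8{c^2}\,\frac{T_f-T_M}{T_*}.
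\end{equation}

\begin{theorem}[Splitting and reentrant scales]
\label{thm:small}
The transition pressures satisfy
\begin{equation}
 1-\frac{P_t}{P_n}=\frac\lambda4c^2+O(c^4),\quad
 1-\frac{P_f}{P_n}=\frac{\lambda(1+\lambda)}4c^4+O(c^6),\quad
 1-\frac{P_0}{P_n}=\frac{3\lambda(1+\lambda)}{16}c^4+O(c^6).
 \label{eq:splitting}
\end{equation}
Uniformly for \(P>P_f\) and bounded \(\widehat P\),
\begin{equation}
 \widehat T=2\sqrt{\widehat P+\lambda}-2\sqrt\lambda-\widehat P+O(c^2).
 \label{eq:profile}
\end{equation}
For \(\lambda<1\) the reentrant window has widths
\begin{equation}
 \frac{P_{\rm turn}-P_f}{P_n}=\frac{1-\lambda}4c^2+O(c^4),\qquad
 \frac{T_f-T_*}{T_*}=\frac{(1-\sqrt\lambda)^2}8c^2+O(c^4).
 \label{eq:widths}
\end{equation}
For \(\lambda=1\) they are
\begin{equation}
 \frac{P_{\rm turn}-P_f}{P_n}=\frac{c^4}2+O(c^6),\qquad
 \frac{T_f-T_*}{T_*}=\frac{c^6}8+O(c^8),
 \label{eq:widths-kerr}
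\end{equation}
and, uniformly for bounded \(\widetilde P=(P-P_f)/(P_{\rm turn}-P_f)>0\),
\begin{equation}
 \frac{T_f-T_M}{T_f-T_*}=2\widetilde P-\widetilde P^2+O(c^2).
 \label{eq:profile-kerr}
\end{equation}
\end{theorem}

\begin{proof}
On the part of the line where \(\varepsilon=O(c^4)\), we have
\(p=\frac12c^2[1+O(c^2)]\), and \(E=0\) gives \(\rho=O(c^2)\). Hence
\begin{equation}
 s=2-2\rho+\frac Ds=2+O(c^2),\qquad Y=2+O(c^2),\qquad \delta=1+O(c^2).
 \label{eq:s-small}
\end{equation}
The last estimate shows that the critical point lies outside this range.
Equation~\eqref{eq:splitting} is trivial for \(\lambda=0\). For \(\lambda>0\)
it is derived from Eq.~\eqref{eq:s-small} in \ref{app:boundary}. In particular
\(\widehat P=O(c^2)\) at \(P_f\).

Since \(\rho>0\) and
\(\rho^2=\frac14c^4[\widehat P+\lambda+O(\lambda c^2)]\),
Eqs.~\eqref{eq:zeta} and \eqref{eq:bound} give, for \(P>P_f\),
\begin{equation}
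 \zeta=c^2\left[\sqrt{\widehat P+\lambda}-1+O(c^2)\right],\qquad
 \frac{T_M}{T_*}-1=\frac{\zeta^2}{8c^2}\left[1+O(c^2)\right].
 \label{eq:zeta-small}
\end{equation}
Together with \(\Pi=1+\frac14(1-\lambda)c^2+O(c^4)\), this proves
Eqs.~\eqref{eq:profile} and \eqref{eq:widths}.

Now let \(\lambda=1\) and \(\varepsilon=O(c^6)\), so that \(\zeta=O(c^4)\).
Equations~\eqref{eq:zeta} and \eqref{eq:square} read
\(2\zeta=s(2-s)+\varepsilon\) and \(\zeta^2/(2Y)=\varepsilon-(2-s)p\).
Eliminating \(2-s\) gives
\[
 \zeta\left(\frac{2p}s+\frac\zeta{2Y}\right)=\varepsilon\left(1+\frac ps\right),
 \qquad\text{so}\qquad
 \zeta=\frac{2\varepsilon}{c^2}\left[1+O(c^2)\right].
\]
The turn is at \(\varepsilon=0\), and Eq.~\eqref{eq:splitting} puts \(P_f\) at
\(\varepsilon_f=-\frac12c^6+O(c^8)\). Inserting
\(\varepsilon=\varepsilon_f(1-\widetilde P)\) in the second relation of
Eq.~\eqref{eq:zeta-small} proves Eqs.~\eqref{eq:widths-kerr} and
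\eqref{eq:profile-kerr}.
\end{proof}

For every \(\lambda>0\), the ratio \((P_n-P_0)/(P_n-P_f)\) tends to \(3/4\).
For \(Q=0\) and one string, Eq.~\eqref{eq:widths-kerr} becomes
\begin{equation}
 |J|\,(P_{\rm turn}-P_f)\sim\frac{3\mu^6}\pi,\qquad
 \sqrt{|J|}\,(T_f-T_{\rm turn})\sim\frac{8\mu^7}\pi .
\end{equation}
These high powers explain why the turn is not visible in the small-tension
diagram of Ref.~\cite{Split}.

Ref.~\cite{Li} classified boundary profiles that are finite sums of powers of
the rescaled pressure, possibly with a logarithm, and asked which of them occur
for rotating solutions. At \(\lambda=0\), Eq.~\eqref{eq:profile} is the profile
\(2\sqrt{\widehat P}-\widehat P\) found there, now with an error uniform up to
the endpoint. At \(\lambda=1\), Eq.~\eqref{eq:profile-kerr} is a different
curve in that list, the binomial with indices \((m,n,k)=(1,0,1)\) in its
notation. For \(0<\lambda<1\) the limiting profile has a branch point at
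\(\widehat P=-\lambda\), so it is not such a finite sum.

\section{Conclusions}

The canonical phase diagram of the slowly accelerating Kerr--Newman--AdS family
depends, in the units \(T_*\) and \(P_n\), only on \(c\) and \(\lambda\). Its
first-order line is given by Eqs.~\eqref{eq:pair} and \eqref{eq:param}. The
coexistence temperature is bounded below by \(\mu/(\pi M_*)\), and the line
turns exactly when it reaches this bound. That happens for all
\(c<c_+(\lambda)\), with no lower threshold at any ratio of spin to charge.

Rotation affects the low-pressure end through the mass bound
\(\fm^2>F_s\). This bound removes part of the small branch and never reaches the
large one. It produces the fine splitting, and a temperature-driven reentrant
sequence, for every \(J\neq0\).

These results use the mass and time normalization of Ref.~\cite{Anabalon}, and
they compare only members of this black-hole family. Stability refers to
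entropy fluctuations at fixed \((P,Q,J,\mu_\pm)\). We have not considered
superradiant instabilities, or other solutions that might occupy the
low-temperature region below \(P_n\).

\appendix

\section{Reconstruction of the metric and the mass bound}
\label{app:metric}

This appendix completes the proof of Proposition~\ref{prop:domain}. We set
\(\ell=1\).

\subsection{Horizon identity}

Condition (i) implies \(2\Xi=h(0)+h(\pi)>0\). Put \(k=1/(A^2\Xi)\) and
\(n=c^2k\), so that \(\alpha^2>0\) means \(k>1\). Equation~\eqref{eq:charges}
gives \(\Delta=\Xi/K\), \(c=2mA/\Xi\), \(q=e^2/\Xi^2\), and \(j=2ma/\Xi^2\).
Therefore
\begin{equation}
 A^2=\frac1{k\Xi},\qquad 4m^2=n\Xi^3,\qquad a^2=\frac{\Xi j^2}n,\qquad
 e^2=q\Xi^2,\qquad K=\frac\Xi\Delta .
 \label{eq:parameters}
\end{equation}
Under these relations, the definitions of \(\Xi\) and \(M\) become
\begin{equation}
 \Xi\,n\,(n+j^2-qc^2)=n^2+j^2c^2,\qquad
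 \fm^2=(k-1)\left(c^2+\frac{j^2}k\right).
 \label{eq:Xi-mass}
\end{equation}
With \(B(X)=X^2+X+q\), the second formula and Eq.~\eqref{eq:F1} give
\begin{equation}
 X\left[F(X)-\fm^2\right]=B(X)^2-(nX-j^2)\left(1+\frac Xk\right).
 \label{eq:quartic}
\end{equation}

For real \(r\neq0\) with \(|Ar|\neq1\), define
\begin{equation}
 X(r)=\frac{r^2+a^2}{\Xi(1-A^2r^2)},\qquad\text{so that}\qquad
 r^2=\frac{\Xi\,(X-j^2/n)}{1+X/k},\qquad
 1-A^2r^2=\frac{1+a^2A^2}{1+X/k}.
 \label{eq:Xr}
\end{equation}
Then \(x=X(r_+)\). The function \(X(r)\) maps \(0<r<1/A\) increasingly onto
\(X>j^2/n\), and maps \(r>1/A\) onto \(X<-k\). Since
\(1+a^2A^2-a^2=\Xi(1-q/k)\), we have
\(1-A^2r^2+r^2=\Xi(1+X-q/k)/(1+X/k)\). It follows that
\begin{equation}
 \frac{r^2f(r)}{1-A^2r^2}=\Xi X(1-A^2r^2+r^2)+e^2-2mr=R-2mr,\qquad
 R=\frac{\Xi^2B(X)}{1+X/k}.
 \label{eq:R}
\end{equation}
Multiplying by the same expression at \(-r\) and using
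Eq.~\eqref{eq:quartic}, we obtain
\begin{equation}
 \frac{r^4f(r)f(-r)}{(1-A^2r^2)^2}=R^2-4m^2r^2
 =\frac{\Xi^4X\left[F(X)-\fm^2\right]}{(1+X/k)^2}.
 \label{eq:horizon}
\end{equation}
Every nonzero root of \(f\) thus obeys the same mass formula. Treating all such
roots on an equal footing is familiar from area-product formulas \cite{CGP}.
Here it is the roots of negative ``area'' that decide admissibility.

\subsection{The outer horizon and slow acceleration}

For \(0<r<1/A\) we have \(R>0\), and hence \(f(-r)>0\). By
Eq.~\eqref{eq:quartic}, every positive root of \(F=\fm^2\) exceeds \(j^2/n\).
The zeros of \(f\) in \((0,1/A)\) therefore correspond to the positive roots of
\(F=\fm^2\), with the same order and multiplicity. By convexity, condition (ii)
says exactly that \(F(x)=\fm^2\) and \(x>x_e\).

At \(|Ar|=1\), \(f=r^2+a^2>0\). By Eq.~\eqref{eq:horizon}, \(f\) has a zero
with \(|Ar|>1\) if and only if \(F=\fm^2\) has a root \(X<-k\). There is no
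root in \([-k,0)\). Indeed, the right side of Eq.~\eqref{eq:quartic} is
positive on \((-k,0)\), and at \(X=-k\) it equals \((k^2-k+q)^2>0\). So
condition (iii) holds if and only if \(F=\fm^2\) has no negative root, that is,
\(\fm^2>F_s\).

\subsection{Existence and uniqueness}

Let \(x\) be a state. The expression for \(\fm^2\) in Eq.~\eqref{eq:Xi-mass}
increases strictly from \(0\) to \(\infty\) on \(k>1\), so \(\fm^2=F(x)\) fixes
a unique \(k>1\). Equation~\eqref{eq:quartic} at \(X=x\) gives
\[
 x^2+2qx<B(x)^2\le nx+c^2x^2,
\]
whence \(n>2q\). Also \(n>c^2\). These inequalities imply
\(2n(n+j^2-qc^2)>n^2+j^2c^2\), so Eq.~\eqref{eq:Xi-mass} fixes a unique
\(\Xi\), with \(0<\Xi<2\). Equation~\eqref{eq:parameters} fixes the other
parameters, where \(e\) and \(a\) take the signs of \(Q\) and \(J\). They
reproduce the prescribed charges and tensions, and Eq.~\eqref{eq:Xr} gives
\(r_+\). Finally \(h(\pi/2)=1\), and for \(v=|\cos\theta|>0\),
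\[
 h\ge1-c\,\Xi v+(\Xi-1)v^2>(1-v)\left[1-(\Xi-1)v\right]\ge0 .
\]
Condition (i) therefore holds, and the proof is complete.

For \(J=0\), Eq.~\eqref{eq:quartic} gives \(B(x)^2=c^2x(k+x)\). The horizon
equation \(2mr_+=R\) then yields
\begin{equation}
 Ar_+=\frac{B(x)}{c\,(k+x)}=\frac{c\,x}{B(x)} .
 \label{eq:Ar}
\end{equation}

\section{Estimates at the slow-acceleration boundary}
\label{app:boundary}

For \(x\ge\sqrt b\), Eq.~\eqref{eq:F2} and \(j^2\le b^2\) give
\begin{equation}
 F\le(1+x)\left(x^2+x+\kappa-1+\frac{b^2}x\right),\qquad
 F'\ge2x^2+4x+\kappa,\qquad 0<F''\le4(1+2x).
 \label{eq:estimates}
\end{equation}

\subsection{The large branch}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Suppose that a state \(x\ge\sqrt b\) has \(F(x)\le F_s\). We show that
\(N(x)<0\). The quartic \(X[F(X)-F(x)]\) has the roots \(x\) and
\(x_i\in(0,x_e)\), and two negative roots \(-Z_1,-Z_2\), counted with
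multiplicity. With \(u=x+x_i\), Vieta's relations are
\[
 Z_1+Z_2=2+u,\qquad \kappa=xx_i+Z_1Z_2-u(2+u),\qquad xx_iZ_1Z_2=b^2 .
\]
Since \(Z_1Z_2\le(1+u/2)^2\),
\begin{equation}
 0<\kappa\le1-u-\tfrac34u^2+xx_i .
 \label{eq:vieta}
\end{equation}
Using \(xx_i\le u^2/4\), we get \(u+u^2/2<1\). Hence \(x<1\) and
\(Z_1Z_2<2\), and so \(x_i>b^2/(2x)\). Using
\(\frac34u^2-xx_i\ge\frac34x^2\) in Eq.~\eqref{eq:vieta} now gives
\(\kappa-1<-x-\frac34x^2-b^2/(2x)\). By Eq.~\eqref{eq:estimates},
\[
 F<(1+x)\left(\frac{x^2}4+\frac{b^2}{2x}\right)\le\frac{x^2(1+x)(1+2x)}4 .
\]
As \(x<1\), we conclude that
\(2FF''<2x^2(1+x)(1+2x)^2<4x^2(2+x)^2<F'^2\).
\end{proof}

\subsection{The boundary state}

Let \(P_t\le P<P_n\). Then \(\varepsilon<0\), \(b<1/2\), and \(\kappa<1\). At
the positive root of \(X^2+X=b\), Eq.~\eqref{eq:F3} and \(F\ge0\) give
\begin{equation}
 |\varepsilon|<j^2<\tfrac14 .
 \label{eq:eps}
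\end{equation}
Because \(F_s>0\) and \(F\le0\) on \([-1,0)\), the maximum \(F_s\) is attained
at some \(X=-Z\) with \(Z>1\). Since \(F''<0\) for \(X\le-1\), this point is
unique, and \(Z\), \(F_s\), and \(x_s\) depend smoothly on \(p\). The equation
\(F'(-Z)=0\) factorizes as
\begin{equation}
 |\varepsilon|=y\left(3Z-1+\frac bZ\right),\qquad y=Z-1-\frac bZ .
 \label{eq:Z}
\end{equation}
Thus \(0<y<|\varepsilon|/2\) and \(Z-1<b+|\varepsilon|/2<1\). By
Eq.~\eqref{eq:F3},
\begin{equation}
 j^2<F_s\le j^2+|\varepsilon|(Z-1)<2j^2 .
 \label{eq:Fs}
\end{equation}
Matching the cubic and constant coefficients gives
\(X[F(X)-F_s]=(X+Z)^2[X^2-2(Z-1)X+b^2/Z^2]\). The boundary state and its
temperature are therefore
\begin{equation}
 x_s=Z-1+w,\qquad w=\sqrt{y\left(y+\frac{2b}Z\right)},\qquad
 \tau_s=\frac{(x_s+Z)^2\,w}{x_s\sqrt{F_s}} .
 \label{eq:taus}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:motion}]
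At fixed \(x\), \(p\,\partial_pF=2q(1+x)+2j^2+2b^2/x\). Differentiating
\(\tau=F'/(2\fm)\) and using \(\tau(1+x)-\fm=\tau-\fg\) gives
\begin{equation}
 -p\,\partial_p\tau=
 \frac{q(\tau-\fg)+\tau(j^2+b^2/x)}{\fm^2}+\frac{b^2}{x^2\fm}.
 \label{eq:taup}
\end{equation}
At \(x=x_+\), Eq.~\eqref{eq:estimates} with \(\kappa<1\) and
\(b^2/x\le bx<x\) shows that
\[
 2\fm(\tau-\fg)=(1+x)F'-2F\ge(1+x)\left(2x+2-\kappa-\frac{2b^2}x\right)>0 .
\]
Now compare \(x_0\) with \(x_+\). The temperatures agree, while \(x\) and
\(\fm\) are smaller at \(x_0\). So is \(\fg\), because \(T_+<T_M\). The right
side of Eq.~\eqref{eq:taup} is therefore strictly larger at \(x_0\).
Differentiating \(\tau(x_0,p)=\tau(x_+,p)\) and using
\(\partial_x\tau(x_+)=0\), we find
\[
 \partial_x\tau(x_0)\,\frac{\dd x_0}{\dd p}
 =\partial_p\tau(x_+)-\partial_p\tau(x_0)>0 .
\]
This proves the first claim.

Suppose next that \(x_0\le x_s\le x_S\). On the small branch,
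\(\partial_x(\tau-\fg)=(1+x)\partial_x\tau>0\). Since \(\tau-\fg\) is positive
at \(x_0\), it is positive at \(x_s\). Equations~\eqref{eq:taup} and
\eqref{eq:Fs} then give \(-p\,\partial_p\tau>\tau j^2/F_s>\tau/2\) at \(x_s\).
Moreover \(\dd x_s/\dd p\le0\), because \(H\) increases in both arguments. As
\(T_s\propto\sqrt p\,\tau(x_s,p)\), it follows that \(\dd T_s/\dd P<0\).
\end{proof}

\subsection{Small-tension splitting}

We prove Eq.~\eqref{eq:splitting} for fixed \(\lambda>0\). On
\(P_t\le P<P_n\), Eq.~\eqref{eq:eps} gives \(\varepsilon=O(c^4)\). Hence
\(p=\frac12c^2[1+O(c^2)]\), and \(b\) and \(|j|\) are of exact order \(c^2\).
Recall that \(1-P/P_n=|\varepsilon|/c^2\).

The equation \(F'(x_e)=0\) implies \(x_e<b/\sqrt\kappa=O(c^2)\). At \(P_t\),
Eq.~\eqref{eq:F3} with \(F(x_e)=0\) gives \(|\varepsilon|(1+x_e)\ge j^2\).
Combined with Eq.~\eqref{eq:eps}, this yields
\(|\varepsilon|=j^2[1+O(c^2)]\), which is the first formula.

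On the whole interval, Eqs.~\eqref{eq:Z}--\eqref{eq:taus} give
\[
 Z=1+O(c^2),\quad w^2=|\varepsilon|\,b\,[1+O(c^2)],\quad
 x_s=b\,[1+O(c^2)]+w,\quad F_s=j^2[1+O(c^2)].
\]
Thus \(w/b=O(c)\), and
\[
 \tau_s^2=\frac{|\varepsilon|}{bj^2}\left[1+O\!\left(c^2+\frac wb\right)\right].
\]
Wherever \(\tau_s\) stays bounded, this forces \(\varepsilon=O(c^6)\) and hence
\(w/b=O(c^2)\). There we obtain
\begin{equation}
 1-\frac P{P_n}=\frac{\lambda(1+\lambda)}{16}\,c^4\,\tau_s^2\,
 \left[1+O(c^2)\right].
 \label{eq:boundary-law}
\end{equation}
At \(P_f\), Eq.~\eqref{eq:s-small} gives \(\tau_s^2=2s=4+O(c^2)\). At \(P_0\),
\(\tau_s=\tau(x_+)\). On compact subsets of \(x>0\), \(F=x(1+x)^2+O(c^2)\)
together with its derivatives. The limiting temperature \((1+3x)/(2\sqrt x)\)
has a nondegenerate minimum \(\sqrt3\) at \(x=1/3\). By
Lemma~\ref{lem:isobars}, the nearby minimum of \(\tau\) is \(x_+\), so
\(\tau_s^2=3+O(c^2)\). Substituting these two values in
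Eq.~\eqref{eq:boundary-law} gives the remaining formulas.

\end{document}
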